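\documentclass[10pt]{article}
\usepackage{geometry, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\widehat{K}}
\newcommand{\aK}{\overline{K}}
\newcommand{\abK}{\overline{\K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\GQ}{\Gamma_{\Q}}
\newcommand{\PL}{\mathbb{P}^1}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Value groups and residue fields which force a transcendental extension of a valuation domain to be an evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a valuation domain with quotient field $K$, value group $\Gamma$ and residue field $k$, and let $\bK$ be the completion of an algebraic closure of $K$. Evaluation at $\alpha\in\bK\cup\{\infty\}$ defines an extension $W_\alpha$ of $V$ to $K(X)$. We determine the pairs $(\Delta,\ell)$ such that every extension with value group $\Delta$ and residue field $\ell$ is of this form. If $V$ has rank one, this happens if and only if either $V$ is almost maximal and $\Delta/\Gamma$ and $\ell/k$ are finite, or $\Delta$ is cyclic and $\Omega_{\ell/k}$ is finite-dimensional. In particular, Peruginelli's criterion for discrete $V$ holds in rank one exactly for the almost maximal valuation domains. We also classify these pairs in arbitrary rank, where Peruginelli's criterion holds if and only if the completion of $K$ has a finite extension which is maximal.
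\end{abstract}
\medskip
\noindent{\small \textbf{Keywords}: Valuation domain, Rational function field, Almost maximal valuation domain, Minimal pair, K\"ahler differentials.}

\section{Introduction}

Let $V$ be a valuation domain with quotient field $K$, value group $\Gamma$ and residue field $k$. Let $\K$ be the completion of $K$, and let $\bK$ be the completion of an algebraic closure of $K$, with valuation domain $\bO$. Each $\alpha\in\PL(\bK)=\bK\cup\{\infty\}$ gives an extension of $V$ to the field of rational functions, namely
$$W_\alpha=\{f\in K(X)\mid f(\alpha)\in\bO\}.$$
We call these extensions \emph{evaluation domains}. When $V$ is a discrete valuation domain of rank one (DVR), Peruginelli \cite[Theorem 2.5]{Per} showed that an extension $W$ with finite ramification index $e$ and finite residue field degree $f$ is equal to $W_\alpha$, for some $\alpha$ of degree $ef$ over $\K$ or for $\alpha=\infty$. Thus the value group and the residue field of $W$ can be enough to recognize an evaluation domain.

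The finiteness of $f$ was later relaxed. Every residually algebraic DVR of $K(X)$ over $V$ is an evaluation domain if $V=\Z_{(p)}$ \cite{PerStack}, and more generally if $V$ is a DVR with perfect residue field, by a recent theorem of Chang and Peruginelli \cite[Theorem 4.6]{CP}. The latter paper also shows, by an example over $\Z_p$, that the discreteness of $W$ cannot simply be omitted. For arbitrary $V$, Kuhlmann \cite[Theorems 1.4 and 1.5]{Kuh} described the value groups and residue fields which occur on $K(X)$, and Dutta \cite{Dutta} studied the passage from $K(X)$ to $\K(X)$. These two papers do not address which value groups and residue fields force $W$ to be an evaluation domain.

The aim of this paper is to answer that question. Let $\Delta/\Gamma$ be a countable torsion group and let $\ell/k$ be a countably generated algebraic extension. For $V$ of rank one, we prove in Theorem \ref{main} that all the extensions with value group $\Delta$ and residue field $\ell$ (in the sense of Definition \ref{def}) are evaluation domains if and only if one of the following conditions holds:
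\begin{itemize}
\item[i)] $V$ is almost maximal, and $\Delta/\Gamma$ and $\ell/k$ are finite;
\item[ii)] $\Delta$ is cyclic, and the module of differentials $\Omega_{\ell/k}$ is finite-dimensional over $\ell$.
\end{itemize}
Here $V$ is almost maximal if $\K$ has no proper immediate extension. A DVR is almost maximal, so i) contains Peruginelli's criterion. Condition ii) contains the theorem of Chang and Peruginelli, where $\Omega_{\ell/k}=0$. Most of the work lies in the converse: for every other pair we construct an extension with exactly that value group and that residue field which is not an evaluation domain.

In the second section we develop the constructions and prove the theorem. We relate it to earlier work in Remarks \ref{examples} and \ref{earlier}. In the third section the rank of $V$ is arbitrary. We show that the extensions with finite $e$ and $f$ all come from $\infty$ or from elements algebraic over $\K$ precisely when $\K$ has a finite maximal extension (Theorem \ref{algebraic}), and we classify the pairs $(\Delta,\ell)$ (Theorem \ref{anyrank}). In one case the classification is a condition on the residue field of $V$ at its height one prime. We make this condition explicit under a cofinality assumption which holds in every finite rank (Proposition \ref{explicit}); without that assumption we have only the less explicit form.

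\section{Main result}

In this section $V\neq K$ has arbitrary rank until Proposition \ref{dvr}. We fix an extension of its valuation $v$ to an algebraic closure $\aK$. It has value group $\GQ=\Gamma\otimes\Q$ and residue field $\overline{k}$, and every algebraic valued extension of $K$ embeds in $\aK$ as a valued field. The completion $\bK$ of $\aK$ is algebraically closed, so it contains an algebraic closure $\abK$ of $\K$. A finite extension of a complete valued field is complete; for this and other general facts see \cite[Chapter VI]{Bourb}. We write $x\sim y$ if $v(x-y)>v(x)$.

A \emph{ball} of a valued field $L$ is a set $B(a,\delta)=\{y\in L\mid v(y-a)\geq\delta\}$, with $a\in L$ and \emph{radius} $\delta\in v(L^*)$. A \emph{nest} is a chain of balls. The field $L$ is \emph{maximal} if it has no proper immediate extension. Equivalently, every nest has non-empty intersection \cite[Theorem 4]{Kap}; the same is then true of every chain of cosets of submodules over the valuation ring. A \emph{hole of width at most $\beta$} is a nest with empty intersection which has a largest ball, of radius $\delta$ say, and whose radii are all at most $\delta+\beta$. A valued field has no holes if and only if its completion is maximal. In that case the field and its valuation domain are called \emph{almost maximal}.

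\begin{Def}\label{def}
The \emph{invariants} of a valued field are its value group and its residue field. If $W$ is an extension of $V$ to $K(X)$, we set $Q=\bigcap_{0\neq a\in V}aW$, a prime ideal of $W$, and we define the \emph{invariants} of $W$ to be the value group and the residue field of $W/Q$, the latter up to $k$-isomorphism.

A \emph{pair} $(\Delta,\ell)$ consists of a group $\Gamma\subseteq\Delta\subseteq\GQ$ with $\Delta/\Gamma$ countable and a countably generated extension $k\subseteq\ell\subseteq\overline{k}$. It is \emph{finite} if $\Delta/\Gamma$ and $\ell/k$ are finite. It \emph{forces evaluation} (over $K$) if every $W$ with invariants $(\Delta,\ell)$ is equal to $W_\alpha$ for some $\alpha\in\PL(\bK)$.
\end{Def}

The invariants of an evaluation domain form a pair \cite[Theorem 1.5]{Kuh}, and every pair occurs as the invariants of some extension (Lemma \ref{base} and \cite[Theorem 1.4]{Kuh}). If $V$ is a DVR, the hypotheses of \cite[Theorem 2.5]{Per} say that the invariants of $W$ form a finite pair.

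We denote by $\partial_n$ the Hasse derivatives, defined by $f(X+T)=\sum_n\partial_nf\cdot T^n$. The equivalence in the next lemma is essentially \cite[Proposition 3.1]{Nov}.

\begin{Lem}\label{test}
If $Q\neq0$, then $W=W_\alpha$ for some $\alpha\in\PL(\aK)$. If $Q=0$, extend the valuation $w$ of $W$ to $\aK(X)$ so that it induces $v$ on $\aK$. For $c\in\GQ$ the following are equivalent:
\begin{itemize}
\item[i)] $w(X-a)\leq c$ for all $a\in\aK$;
\item[ii)] $w(\partial_ng)\geq w(g)-nc$ for all $g\in K[X]$ and $n\geq1$.
\end{itemize}
They hold for some $c$ if and only if $W$ is not an evaluation domain.
\end{Lem}
\begin{proof}
If $Q\neq0$, then $W_Q$ is a proper valuation domain of $K(X)$ containing $K$, hence the local ring of a closed point of the projective line. Embedding its residue field, valued by $W/Q$, in $\aK$ gives $\alpha$.

Let $Q=0$, so that $\Gamma$ is cofinal in the value group of $w$. For $f\in K(X)^*$ we have
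\begin{equation}\label{taylor}
\frac{f(X+T)}{f(X)}=\prod_b\Bigl(1+\frac{T}{X-b}\Bigr)^{\pm1},
\end{equation}
where $b$ runs over the zeros and poles of $f$ in $\aK$, with multiplicity. Hence i) implies ii). Conversely, assume ii) and $w(X-a)>c$, and let $g$ be the minimal polynomial of $a$. In $0=g(a)=\sum_n\partial_ng\cdot(a-X)^n$ the term with $n=0$ has strictly smaller value than all the others, which is impossible.

If i) fails for every $c$, then $\aK$ is dense in $\aK(X)$. So $\aK(X)$ embeds in $\bK$, and $W=W_\alpha$ for the image $\alpha$ of $X$. If $W=W_\alpha$, then i) fails for every $c$ for the extension of $w$ defined by $\alpha$. Hence so does ii), which depends only on $W$.
\end{proof}

The following classical fact (see \cite{BCK}) plays the role of \cite[Lemma 2.4]{Per}.

\begin{Lem}\label{finite}
Let $F/K$ be a valued field extension with finite ramification index $e$ and finite residue field degree $f$. If $K$ is maximal, then $[F:K]=ef$. If a finite extension $L$ of $K$ is almost maximal, then $F$ embeds over $K$ in a finite extension of $\widehat L$.
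\end{Lem}
\begin{proof}
Let $u_1,\dots,u_{ef}$ be the products of elements whose values represent $v(F^*)/\Gamma$ with lifts of a basis of the residue field extension, and let $U$ be their $K$-span. Then $v(\sum c_iu_i)=\min v(c_iu_i)$, and each non-zero element of $F$ is $\sim$ an element of $U$. Given $z\in F$, the sets $\{u\in U\mid v(z-u)\geq v(z-u')\}$, for $u'\in U$, form a chain of products of cosets of $V$-submodules of $K$. If $K$ is maximal, they have a common point $u$. This is a best approximation of $z$ in $U$, and so $z=u$. For the second claim, apply the first to the completion of a valued compositum $FL$, over $\widehat L$.
\end{proof}

We now work with balls of $\aK$. If $g\in\aK[X]$ has no root in a ball $B$, factoring $g$ shows that
\begin{equation}\label{constant}
g(y)\sim g(y')\quad\text{for all }y,y'\in B.
\end{equation}
For monic $\psi\in\aK[X]$, the minimum of $v(\psi(y))$ on $B(b,\rho)$ exists and is equal to
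$$h_{\psi,b}(\rho)=\sum_{b'}\min\{\rho,v(b-b')\},$$
where $b'$ runs over the roots of $\psi$, with multiplicity. If $b$ is a root, $h_{\psi,b}$ is a piecewise linear bijection of $\GQ$ with slopes at least $1$. If $b\neq y$ is a root nearest to $y$, then $v(\psi(y))=h_{\psi,b}(v(y-b))$.

The \emph{degree} of a ball $B$ is the least degree over $K$ of its elements, and an element of that degree is a \emph{minimal center}. In the next three lemmas, $B=B(a,\delta)$ has degree $n$ and minimal center $a$. We let $\phi$ be the minimal polynomial of $a$, and we set $L=K(a)$ and $\gamma_B=\min_{y\in B}v(\phi(y))$.

Formula (\ref{constant}) applies to every non-zero $g\in K[X]$ of degree less than $n$. Hence the invariants of $L$ are contained in those of $K(y)$, for each $y\in B$. In particular they do not depend on $a$. We call them the \emph{invariants} $(\Delta_B,\ell_B)$ of $B$. They can only grow when $B$ shrinks.

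\begin{Lem}\label{balls}
\begin{itemize}
\item[i)] If $r\in\aK[X]$ is zero or has no root in $B$, and $v(r(a))\geq\gamma_B$, then $\phi-r$ has a root in $B$.
\item[ii)] If $B\subseteq B(0,0)$, then $0\leq\gamma_B\leq n\delta$.
\item[iii)] A nest of balls of $\aK$ with empty intersection defines an extension $W$ of $V$ to $K(X)$, with $Q=0$, whose invariants are the union of those of the balls. If the radii are bounded above, $W$ is not an evaluation domain.
\end{itemize}
\end{Lem}
\begin{proof}
i) Otherwise $r\neq0$ and $(\phi-r)(y)\sim-r(a)\sim-r(y)$ for all $y\in B$. Then $v(\phi(y))>\gamma_B$ on all of $B$, a contradiction.

ii) We have $\gamma_B=h_{\phi,a}(\delta)\leq n\delta$. Write $X^n=\phi+r$. For $y\in B$ we have $v(r(y))=v(r(a))=v(a^n)\geq0$, so $v(\phi(y))\geq0$.

iii) A non-zero $g\in\aK[X]$ has no root in a sufficiently small ball of the nest. We set $w(g)=v(g(y))$ for $y$ in such a ball. By (\ref{constant}) this defines a valuation of $\aK(X)$, whose values and residues are obtained by evaluating on small balls. Evaluating at minimal centers shows that the invariants of $K(X)$ are contained in the union. Using all the polynomials of degree less than that of a given ball gives the opposite inclusion. If $b\in\aK$ lies outside a ball of the nest, then $w(X-b)$ is less than its radius. The last claim now follows from Lemma \ref{test}.
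\end{proof}

The next two lemmas increase the degree of a ball, with control of both the invariants and the radius.

\begin{Lem}\label{enlarge}
Let $\gamma\geq\gamma_B$ and $\varepsilon>0$ be in $\GQ$. Let $(\Delta',\ell')$ be either $(\Delta_B+\Z\gamma,\ell_B)$ or, provided that $\gamma\in\Delta_B$, the pair $(\Delta_B,\ell_B(\zeta))$ for some $\zeta\in\overline k$. Then $B$ contains a ball with invariants $(\Delta',\ell')$ and radius at most $\delta+\gamma-\gamma_B+\varepsilon$.
\end{Lem}
\begin{proof}
Let $m$ be the order of $\gamma$ modulo $\Delta_B$ in the first case, and $[\ell':\ell_B]$ in the second. We may assume $m\geq2$. In the first case, let $z$ be an $m$-th root of an element of $L$ of value $m\gamma$. In the second, let $z=cu$, where $c\in L$ has value $\gamma$ and $u$ is a root, with residue $\zeta$, of a monic lift of the minimal polynomial of $\zeta$ over $\ell_B$. Then $v(z)=\gamma$, the field $L(z)$ has degree $m$ over $L$ and invariants $(\Delta',\ell')$, and
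\begin{equation}\label{indep}
v\Bigl(\sum_{j<m}c_jz^j\Bigr)=\min_j v(c_jz^j)\qquad(c_j\in L).
\end{equation}
Write the minimal polynomial of $z$ over $L$ as $T^m+\sum_{j<m}r_j(a)T^j$, with $r_j\in K[X]$ of degree less than $n$. By construction $v(r_j(a)z^j)\geq m\gamma$, with equality for $j=0$. Set $\psi=\phi^m+\sum_{j<m}r_j\phi^j$.

By Lemma \ref{balls} i) there is $y\in B$ with $\phi(y)=z$. Let $b$ be a root of $\phi$ nearest to $y$ and let $\rho=v(y-b)$. Then $b\in B$. Since $h_{\phi,b}(\rho)=\gamma$ and $h_{\phi,b}(\delta)=\gamma_B$, we have $\delta\leq\rho\leq\delta+\gamma-\gamma_B$. By (\ref{constant}),
$$v(\psi(y))>m\gamma=v(r_0(b))=v(\psi(b)).$$
So some root $a'$ of $\psi$ satisfies $v(y-a')>v(b-a')$, and hence $v(y-a')>\rho$. Let $B'=B(a',\rho+\varepsilon)\subseteq B$. Each $y'\in B'$ is closer to $y$ than any root of $\phi$ is, so $\phi(y')\sim z$.

A non-zero $g\in K[X]$ of degree less than $mn$ can be written as $\sum_{j<m}g_j\phi^j$ with $\deg g_j<n$. By (\ref{constant}) and (\ref{indep}), $g(y')\sim\sum_jg_j(a)z^j\neq0$ for all $y'\in B'$. Therefore $B'$ has degree $mn$ and minimal center $a'$, and $K(a')$ has the same invariants as $L(z)$.
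\end{proof}

\begin{Lem}\label{hole}
Suppose that $L$ has a hole of width at most $\beta\in\GQ$, and let $\gamma\in\Delta_B$ with $\gamma\geq\gamma_B$. Then either some extension with invariants $(\Delta_B,\ell_B)$ is not an evaluation domain, or $B$ contains a ball with the same invariants, larger degree, and radius $\delta'=\delta+\gamma-\gamma_B+\beta$.
\end{Lem}
\begin{proof}
After an affine transformation of $L$, the hole consists of balls with centers $r_\nu(a)$ and radii $\gamma_\nu$, where $r_\nu\in K[X]$, $\deg r_\nu<n$, $v(r_\nu(a))\geq\gamma$ and $\gamma\leq\gamma_\nu\leq\gamma+\beta$. The polynomial $\phi_\nu=\phi-r_\nu$ has a root in $B$ by Lemma \ref{balls} i), and each such root is a minimal center of $B$. Set
$$S_\nu=\{y\in B\mid v(\phi_\nu(y))\geq\gamma_\nu\}.$$
These sets are non-empty. They form a chain, because $v((\phi_\mu-\phi_\nu)(y))=v(r_\nu(a)-r_\mu(a))$ on $B$.

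For a root $b\in B$ of $\phi_\nu$, let $\rho_b$ be the least $\rho\geq\delta$ with $h_{\phi_\nu,b}(\rho)\geq\gamma_\nu$. Since $h_{\phi_\nu,b}(\delta)\geq\gamma_B$, we have $\rho_b\leq\delta'$. Considering nearest roots, we see that $S_\nu$ is the union of the finitely many balls $B(b,\rho_b)$. Fix an ultrafilter on $\aK$ containing all the $S_\nu$. For each $\nu$ it contains one of these balls, say $B_\nu=B(a_\nu,\rho_{a_\nu})$. Any two of the $B_\nu$ meet, so they form a nest. Each of them has invariants $(\Delta_B,\ell_B)$. If $I=\bigcap B_\nu$ is empty, Lemma \ref{balls} iii) gives the first alternative.

Otherwise, let $a'\in I$ have least degree $n'\geq n$. If $n'=n$, the minimal polynomial of $a'$ is $\phi-r$ with $\deg r<n$. Then $v(r(a)-r_\nu(a))=v(\phi_\nu(a'))\geq\gamma_\nu$ for all $\nu$, so $r(a)$ lies in every ball of the hole. This is impossible, and thus $n'>n$. The ball $B(a',\delta')$ is contained in $I$ and has minimal center $a'$. A non-zero $g\in K[X]$ of degree less than $n'$ has no root in $I$, hence no root in some $B_\nu$, and so $g(a')\sim g(a_\nu)$. Therefore $K(a')$ has invariants $(\Delta_B,\ell_B)$.
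\end{proof}

\begin{Lem}\label{base}
Every finite pair consists of the invariants of a finite separable extension of $K$ in $\aK$. Moreover, let $L\subseteq\aK$ be finite and separable over $K$, with invariants contained in a pair $(\Delta,\ell)$. If $(\Delta,\ell)$ forces evaluation over $K$, then it does so over $L$.
\end{Lem}
\begin{proof}
By Lemma \ref{enlarge}, a finite pair consists of the invariants of some ball $B$. If the minimal polynomial $\phi$ of a minimal center is inseparable, take $c\in K^*$ of large value. By Lemma \ref{balls} i), $\phi-cX$ has a root in $B$, and this root is a separable minimal center.

For the second claim, let $L=K(a)$, and let $w$ be a valuation of $L(Y)$ with invariants $(\Delta,\ell)$ which is not given by evaluation. Extend $w$ to an algebraic closure of $L(Y)$, compatibly with $v$ on $\aK$. Set $X=a+cY$, where $c\in K^*$ is such that $w(cY)>v(a-a')$ for all conjugates $a'\neq a$. By Krasner's Lemma, $a$ lies in the henselization $K(X)^h$. Thus $K(X)\subseteq L(Y)\subseteq K(X)^h$, and $K(X)$ has invariants $(\Delta,\ell)$. The values $w(X-b)$, $b\in\aK$, are bounded above because the values $w(Y-b)$ are. We conclude by Lemma \ref{test}.
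\end{proof}

\begin{Prop}\label{negative}
A pair $(\Delta,\ell)$ does not force evaluation in either of the following cases:
\begin{itemize}
\item[i)] $\Delta$ has a convex subgroup $H\neq0,\Delta$ with $\Delta/(\Gamma+H)$ finite, and either the pair is infinite or every finite extension of $K$ has a hole of width at most some element of $H$;
\item[ii)] $\Delta$ has a largest proper convex subgroup $H$, the group $\Delta/H$ is not cyclic, and either the pair is infinite or every finite extension of $K$ has a hole.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\theta_1,\theta_2,\dots$ generate $\Delta$ over $\Gamma$ and let $\zeta_1,\zeta_2,\dots$ generate $\ell$ over $k$. We construct a descending sequence of balls, starting from $B(0,0)$. If the pair is infinite, at stage $i$ we adjoin $\theta_i$ and $\zeta_i$ to the invariants by Lemma \ref{enlarge}. If it is finite, we first reach a ball with invariants $(\Delta,\ell)$ by Lemma \ref{enlarge}, and then at each stage we apply Lemma \ref{hole}; we are done if its first alternative ever occurs. In both cases the degrees are unbounded, so the intersection is empty, and the union of the invariants is $(\Delta,\ell)$. By Lemma \ref{balls} iii), it remains to choose $\gamma$, $\varepsilon$ and $\beta$ so that the radii stay bounded. Let $H_\Q$ be the convex hull of $H$ in $\GQ$.

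i) By Lemma \ref{base} we may replace $K$ by a finite separable extension and assume $\Delta=\Gamma+H$. So we may take $\theta_i\in H$. If the current radius lies in $H_\Q$, so does $\gamma_B$, by Lemma \ref{balls} ii). Since $\Gamma\cap H$ is cofinal in $H_\Q$, we can choose $\gamma\geq\gamma_B$ in $\theta_i+(\Gamma\cap H)$ or in $\Gamma\cap H$, as needed. With $\varepsilon,\beta\in H$, the next radius lies in $H_\Q$ again. Finally, $H_\Q$ is bounded in $\GQ$.

ii) Let $\lambda:\GQ\to\R$ be an order-preserving homomorphism with kernel $H_\Q$. The group $\lambda(\Delta)$ is dense. It suffices to make at most three steps at stage $i$, with $\lambda(\gamma)$ in the interval $J=(\lambda(\gamma_B),\lambda(\gamma_B)+2^{-i})$ attached to the current ball, and with $\lambda(\varepsilon),\lambda(\beta)<2^{-i}$.

If the pair is finite, then $\Delta_B=\Delta$ during the stages, so such a $\gamma$ exists. The images under $\lambda$ of the radii of a hole have a finite supremum. Discarding the larger balls therefore gives a hole whose width is as small as required.

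If the pair is infinite, we first arrange that $\lambda(\Delta_B)$ contains a positive number less than $2^{-i}$. If it does not, it is cyclic, and there are only finitely many $t\in J$ for which $\lambda(\Delta_B)+\Z t$ still contains no such number. So one application of Lemma \ref{enlarge}, with a suitable $\gamma\in\Delta$, is enough. After that, the images of $\theta_i+\Delta_B$ and of $\Delta_B$ meet every open interval of length $2^{-i}$, and we can adjoin $\theta_i$ and $\zeta_i$.
\end{proof}

These arguments need room in the value group, and they do not apply when $\Delta$ is cyclic. There the answer depends on the residue field extension.

\begin{Prop}\label{dvr}
Let $\Delta$ be cyclic, so that $V$ is a DVR. Then $(\Delta,\ell)$ forces evaluation if and only if $\Omega_{\ell/k}$ is finite-dimensional.
\end{Prop}
\begin{proof}
Suppose first that $\Omega_{\ell/k}$ is finite-dimensional and that some $W$ with invariants $(\Delta,\ell)$ is not an evaluation domain. By Lemma \ref{test}, $W$ is a DVR and the real number $c=\sup_{a\in\aK}w(X-a)$ is finite. The supremum is not attained, because $\aK(X)$ is immediate over $\aK$.

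Let $M$ be the maximal ideal of $W$, generated by $y_0$, and let $y_1,\dots,y_s\in W$ be such that the differentials of their residues span $\Omega_{\ell/k}$. The exact sequence $M/M^2\to\Omega_{W/V}\otimes\ell\to\Omega_{\ell/k}\to0$ shows that $N=\Omega_{W/V}/\sum_jW\,dy_j$ satisfies $N=MN$. Hence a $V$-derivation from $W$ to a module of finite length is zero as soon as it kills $y_0,\dots,y_s$.

Choose $c'\in\GQ$ with $c'<c$ and $c'\geq w(X-b)$ for all zeros and poles $b\in\aK$ of the $y_j$. We show by induction on $n$ that $w(\partial_nz)\geq-nc'$ for all $z\in W$. Let $I\subseteq J$ be the fractional ideals of $W$ defined by $w\geq-nc'$ and $w\geq-nc$. By (\ref{taylor}), $\partial_nW\subseteq J$ and $\partial_ny_j\in I$. By the Leibniz rule and the induction hypothesis, $\partial_n$ induces a $V$-derivation $W\to J/I$. As $J/I$ has finite length, this derivation is zero, as required.

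The series $1+\sum_{n\geq1}f_nT^n$ with $w(f_n)\geq-nc'$ form a multiplicative group. It contains $f(X+T)/f(X)$ when $f$ is a unit of $W$, by what we have just shown, and when $f=y_0$, by (\ref{taylor}). So it contains this series for every $f\in K(X)^*$. Lemma \ref{test} now gives $c\leq c'$, a contradiction.

\medskip
Suppose now that $\Omega_{\ell/k}$ is infinite-dimensional. Then $k$ is an imperfect, hence infinite, field of characteristic $p>0$. By Lemma \ref{base} we may assume $\Delta=\Gamma=\Z$. Let $\pi$ be a uniformizer of $V$.

\emph{Step 1: the rings $A_i$.} We shall choose elements $\zeta_i\in\ell$ and polynomials $P_i\in V[Z_1,\dots,Z_i]$ such that $\overline{P_i}(\zeta_1,\dots,\zeta_{i-1},Z)$ is the minimal polynomial of $\zeta_i$ over $E_{i-1}$, where $E_i=k(\zeta_1,\dots,\zeta_i)$. We set
$$X_1=X,\qquad X_{i+1}=P_i(X_1,\dots,X_i)/\pi,\qquad A_i=V[X_1,\dots,X_i]\subseteq K[X].$$
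Then $A_{i+1}/\pi A_{i+1}=E_i[Z]$, with $X_j\mapsto\zeta_j$ for $j\leq i$ and $X_{i+1}\mapsto Z$. Indeed, by induction $A_i/\pi A_i$ is a domain in which $P=P_i(X_1,\dots,X_i)$ is non-zero. Hence $A_i[Z]/(\pi Z-P)$ has no $\pi$-torsion and is equal to $A_{i+1}$.

\emph{Step 2: the rules of the construction.} For $g\in K[X]$, let $\D g=(g(X+\pi^2T)-g(X))/\pi^2$ if $K$ has characteristic $p$, and $\D g=dg/dX$ if $K$ has characteristic $0$. We impose two rules, where $d\zeta_j$ is taken in $\Omega_{\ell/k}$:
\begin{itemize}
\item[a)] the non-zero terms of the sequence $d\zeta_1,d\zeta_2,\dots$ are linearly independent;
\item[b)] if $d\zeta_j=0$, then $\D X_j\in\pi A_j[T]$.
\end{itemize}
If they hold for $j\leq i$, then $\D X_j\in A_j[T]$ for $j\leq i+1$. This is clear for $X_1$. Inductively, Taylor's formula gives
\begin{equation}\label{chain}
\pi\,\D X_{i+1}\equiv\sum_{j\leq i}\frac{\partial P_i}{\partial Z_j}(X_1,\dots,X_i)\,\D X_j\pmod{\pi^2A_i[T]},
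\end{equation}
with equality in characteristic $0$. Differentiating $\overline{P_i}(\zeta_1,\dots,\zeta_i)=0$ and using a), we see that the $j$-th partial derivative in (\ref{chain}) lies in $\pi A_{i+1}$ whenever $d\zeta_j\neq0$. If $d\zeta_j=0$ we use b). So every term of the sum lies in $\pi A_{i+1}[T]$, as required.

Call $b\in\ell$ \emph{free} if $db$ is outside the span of the differentials of the elements chosen so far. Free elements always exist, and the rules always allow us to choose one next.

\emph{Step 3: given $\theta\in\ell$, any finite part of the construction can be continued so that $\theta^p\in E_i$ for some $i$.} We continue provisionally with an infinite sequence of free choices. Suppose that at some stage $i$ there is a free $b$ with $b^p$ separable over $E_i$. For all but finitely many $t\in k$, the element $\theta+tb$ is free and $E_i(\theta^p+t^pb^p)=E_i(\theta^p,b^p)$, by the proof of the primitive element theorem. In this case we take $\zeta_{i+1}=\theta+tb$.

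Otherwise, the minimal polynomial $\sum_mc_mZ^m$ of each new $\zeta_i$ over $E_{i-1}$ is a polynomial in $Z^{p^2}$. The space $\Omega_{E_i/k}$ is the quotient of $(E_i\otimes\Omega_{E_{i-1}/k})\oplus E_i\,dZ$ by the element $\sum_m\zeta_i^m\otimes dc_m$. So its dimension grows by at most one at each step. It is at least the dimension of the span of $d\zeta_1,\dots,d\zeta_i$ in $\Omega_{\ell/k}$, which grows by exactly one. Hence, for all large $i$, it also grows by exactly one. This means that all the $dc_m$ vanish, that is, $c_m\in kE_{i-1}^p$. For all large $i$ we may therefore choose
\begin{equation}\label{powers}
P_i\in V[Z_1^p,\dots,Z_{i-1}^p,Z_i^{p^2}].
\end{equation}
It suffices to obtain $\D X_{i+1}\in\pi A_{i+1}[T]$ for one such $i$, since the rules then allow $\zeta_{i+1}=\theta^p$. If $K$ has characteristic $p$, this follows from (\ref{powers}), because $\D(X_j^p)=\pi^{2p-2}(\D X_j)^p\in\pi^2A_i[T]$ for $j\leq i$.

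Let $K$ have characteristic $0$. The derivation $\D$ preserves every $A_i$, so it induces compatible $k$-derivations $D$ of the fields $E_i$. For large $i$, (\ref{chain}) and (\ref{powers}) show that $\D X_{i+1}\in A_i$, since $p\in\pi V$. Let $\eta_i=D\zeta_{i+1}\in E_i$ be its image. The same formulas show that $\eta_{i+1}\in E_i[\zeta_{i+1}^p]$: the term involving $\D X_{i+1}$ has the factor $p^2/\pi\in\pi V$, and the other terms involve $X_{i+1}$ only through its $p$-th power.

We claim that $\eta_i\in DE_i$ or $\eta_{i+1}\in DE_{i+1}$. The map $D:E_i\to E_i$ is linear over its field of constants $C$. Its kernel is one-dimensional, and hence so is its cokernel. If $\eta_i\notin DE_i$, then $E_i=DE_i+C\cdot D\zeta_{i+1}\subseteq DE_{i+1}$. As $\zeta_{i+1}^p$ is a constant, it follows that $\eta_{i+1}\in DE_{i+1}$.

Thus for some large $i$ we have $\eta_i=D(\overline G(\zeta_1,\dots,\zeta_i))$ with $G\in V[Z_1,\dots,Z_i]$. We stop at this $i$ and replace $P_i$ by $P_i-\pi G$. This replaces $X_{i+1}$ by $X_{i+1}-G(X_1,\dots,X_i)$, leaves $A_{i+1}$ unchanged, and gives $\D X_{i+1}\in\pi A_{i+1}$.

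\emph{Step 4: the valuation.} We apply Step 3 in turn to each member $\theta$ of a countable set of generators of $\ell/k$, and afterwards choose $\theta$ itself if it is free. The field $E=\bigcup E_i$ then contains $k\ell^p$ and satisfies $\Omega_{\ell/E}=0$. Hence $\ell=E\ell^p=E$. The ring $A=\bigcup A_i$ satisfies $A/\pi A=\ell$ and $A[1/\pi]=K[X]$.

By Step 2, $\pi^{2n}\partial_nA\subseteq A$ in characteristic $p$, and $n!\,\partial_nA\subseteq A$ in characteristic $0$. As $v(n!)\leq nv(p)$, in both cases there is an integer $c$ with $\pi^{cn}\partial_nA\subseteq A$ for all $n$. The proper ideal $\bigcap_m\pi^mA$ of $K[X]$ is stable under all the $\partial_n$, so it is zero. Since $\pi A$ is prime, $w(g)=\max\{m\in\Z\mid g\in\pi^mA\}$ defines a valuation of $K(X)$ with invariants $(\Z,\ell)$. It satisfies condition ii) of Lemma \ref{test}, so it is not given by evaluation.
\end{proof}

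\begin{Thm}\label{main}
Let $V$ be a valuation domain of rank one. A pair $(\Delta,\ell)$ forces evaluation if and only if one of the following conditions holds:
\begin{itemize}
\item[i)] $V$ is almost maximal and the pair is finite;
\item[ii)] $\Delta$ is cyclic and $\Omega_{\ell/k}$ is finite-dimensional.
\end{itemize}
In case i), every extension with these invariants is equal to $W_\alpha$ for some $\alpha\in\PL(\abK)$ such that $\K(\alpha)$ has invariants $(\Delta,\ell)$ and degree $[\Delta:\Gamma][\ell:k]$ over $\K$ (here $\K(\infty)=\K$).
\end{Thm}
\begin{proof}
Assume i), and let $F$ be the quotient field of $W/Q$. By Lemma \ref{finite}, $\widehat F$ has degree $[\Delta:\Gamma][\ell:k]$ over $\K$. We embed it in $\abK$ and let $\alpha$ be the image of $X$, or $\infty$ if $1/X\in Q$. Then $W=W_\alpha$ and $\widehat F=\K(\alpha)$. Proposition \ref{dvr} shows that ii) is sufficient, and that it is necessary when $\Delta$ is cyclic.

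Suppose that $\Delta$ is not cyclic and that the pair forces evaluation. By Proposition \ref{negative} ii), with $H=0$, the pair is finite and some finite extension $L$ of $K$ is almost maximal. It remains to deduce that $\K$ is maximal. We use the standard argument on quotients of spherically complete spaces \cite[Chapter 4]{vR}, written with absolute values.

Let $U$ be a $\K$-hyperplane of $\widehat L$. It is closed, and $\widehat L/U$ with the quotient norm is isometric to $\K$ with a rescaled absolute value. Consider a descending sequence of balls $\{x\mid\|x-c_n\|\leq r_n\}$ in this quotient, with $r_0>r_1>\cdots$. For $n\geq1$ we have $\|c_{n+1}-c_n\|<r_{n-1}$, so we can lift the $c_n$ successively to $z_n\in\widehat L$ with $|z_{n+1}-z_n|<r_{n-1}$. The sets $\{z\mid|z-z_n|\leq r_{n-1}\}$ form a chain in the maximal field $\widehat L$, so they have a common point. Its image lies in all the given balls. In rank one such sequences suffice to test maximality.
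\end{proof}

\begin{Rem}\label{examples}
If $V$ has rank one and is not almost maximal, no pair forces evaluation. In particular $V$ has an immediate extension to $K(X)$ which is not an evaluation domain, even at a point of $\bK$ transcendental over $\K$. If $V$ is almost maximal but not discrete, for instance the valuation domain of a Hahn series field $k((t^{\Q}))$, exactly the finite pairs force evaluation.

For a DVR, condition ii) covers every separable extension $\ell/k$, which includes the situation of \cite[Theorem 4.6]{CP}. It also covers every perfect $\ell$, whatever $k$ is. The property does not pass to smaller pairs: for $k=\mathbb F_p(u_1,u_2,\dots)$, the pair $(\Z,k^{1/p^\infty})$ forces evaluation, whereas $(\Z,k^{1/p})$ does not.
\end{Rem}

\begin{Rem}\label{earlier}
Balls with a minimal center are the minimal pairs used in \cite{APZ}, and the growth of their invariants is the fundamental principle of \cite{PZ}. Lemma \ref{enlarge} is a form of MacLane's augmentation \cite{MacLane}. Lemma \ref{hole} is a form of Vaqui\'e's limit augmentation \cite{Vaq} and of Kaplansky's construction of immediate extensions \cite[Theorems 2 and 3]{Kap}. What we need in addition is the estimate of the radius. The use of Krasner's Lemma in Lemma \ref{base} follows Kuhlmann's method of implicit constant fields \cite{Kuh}.

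For complete $K$ of rank one, the extensions which we construct are Berkovich points of type 4. Temkin \cite[\S5]{Temkin} studies such points by means of differentials, and constructs examples whose completed residue field contains a prescribed almost tame algebraic extension. In Propositions \ref{negative} and \ref{dvr} the value group and the residue field are prescribed exactly, with no tameness assumption.
\end{Rem}

\section{Valuation domains of arbitrary rank}

We now drop the assumption on the rank of $V$. We call a valued field \emph{virtually maximal} if it has a finite extension which is maximal. For related results on the size of maximal immediate extensions see \cite{BK,Couchot}. Given a pair $(\Delta,\ell)$ and a proper convex subgroup $H$ of $\Delta$, we denote by $v_H$ the corresponding coarsening of $v$. We denote by $\kappa_H$ the residue field of $(K,v_H)$, with its induced valuation. The group $\Delta$ has a largest proper convex subgroup exactly when $V$ has a prime ideal of height one.

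\begin{Lem}\label{dichotomy}
Let $(\Delta,\ell)$ be a finite pair. Either $K$ has a finite almost maximal extension with invariants $(\Delta,\ell)$, or $v$ extends to a valuation of $K(X)$ with value group $\Delta$ and residue field $\ell$.
\end{Lem}
\begin{proof}
Start from a ball with invariants $(\Delta,\ell)$, and apply Lemma \ref{hole} as long as the field generated by a minimal center has a hole. If the process stops, one of the two conclusions holds. Otherwise the degrees are unbounded, and Lemma \ref{balls} iii) applies.
\end{proof}

We first determine the exact range of Peruginelli's criterion.

\begin{Thm}\label{algebraic}
Let $(\Delta,\ell)$ be a finite pair. Every extension of $V$ to $K(X)$ with invariants $(\Delta,\ell)$ is equal to $W_\alpha$ for some $\alpha\in\PL(\abK)$ if and only if $\K$ is virtually maximal.
\end{Thm}
\begin{proof}
If $\K$ is virtually maximal, the completion of the quotient field of $W/Q$ is finite over $\K$ by Lemma \ref{finite}, and we find $\alpha$ as in Theorem \ref{main}. Otherwise, Lemma \ref{dichotomy}, applied to $\K$, gives a valuation of $\K(X)$ with value group $\Delta$ and residue field $\ell$. Its restriction to the dense subfield $K(X)$ has the same invariants, and the completion of $K(X)$ is infinite over $\K$. If this restriction were given by some $\alpha\in\abK$, that completion would be the finite extension $\K(\alpha)$.
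\end{proof}

In rank two this condition is weaker than almost maximality. Let $\kappa$ be the quotient field of Nagata's DVR, whose completion $\widehat\kappa$ has degree $p$ over $\kappa$ \cite[Appendix, Example 3]{Nagata}. With the composite valuation, $\kappa((t))$ is complete and has the maximal field $\widehat\kappa((t))$ as an immediate extension of degree $p$.

\begin{Thm}\label{anyrank}
Let $V\neq K$ be any valuation domain and let $(\Delta,\ell)$ be a pair.
\begin{itemize}
\item[i)] Suppose that $\Delta$ has no largest proper convex subgroup. The pair forces evaluation if and only if either $\Delta\neq\Gamma+H$ for every proper convex subgroup $H$, or the pair is finite and all the fields $\kappa_H$ are virtually maximal.
\item[ii)] Suppose that $H$ is the largest proper convex subgroup and $\Delta/H$ is not cyclic. The pair forces evaluation if and only if it is finite and $\K$ is virtually maximal.
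\item[iii)] Suppose that $H$ is the largest proper convex subgroup and $\Delta/H$ is cyclic. The pair forces evaluation if and only if every valued extension $E$ of $\kappa_H$ with invariants $(H,\ell)$ is algebraic and has $\dim_E\Omega_{E/\kappa_H}<\infty$.
\end{itemize}
\end{Thm}
\begin{proof}
i) Let $W$ have invariants $(\Delta,\ell)$ and suppose that it is not an evaluation domain. Choose a proper convex subgroup $H$ containing $w(X)$ and an upper bound for the values $w(X-a)$, $a\in\aK$. For the coarsening $w_H$, the element $X$ is a unit with transcendental residue. So $w_H$ is the Gaussian extension of $v_H$, and $\Delta=\Gamma+H$. Its residue field is a transcendental extension of $\kappa_H$ with invariants $(H,\ell)$. If the pair is finite, Lemma \ref{finite} shows that $\kappa_H$ is not virtually maximal. This proves sufficiency.

Conversely, if the pair is infinite and $\Delta=\Gamma+H$, we may assume $H\neq0$ and apply Proposition \ref{negative} i). Suppose that the pair is finite and some $\kappa_H$ is not virtually maximal. For each finite extension $L$ of $K$, the residue field of $(L,v_H)$ contains a nest with empty intersection. Its preimage gives a hole of $L$ of width at most $\beta$, where $\beta\in\Delta$ is any fixed element above $H$. We apply Proposition \ref{negative} i) to a proper convex subgroup containing $\beta$.

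ii) Sufficiency follows from Theorem \ref{algebraic}, and necessity from Proposition \ref{negative} ii).

iii) For $H=0$ this is Proposition \ref{dvr}, so let $H\neq0$ and write $\kappa=\kappa_H$. Assume the condition, and let $W$ have invariants $(\Delta,\ell)$ and $Q=0$. The coarsening $w_H$ is discrete, and its residue field is a valued extension of $\kappa$ with invariants $(H,\ell)$. By Proposition \ref{dvr}, the values $w_H(X-a)$ are unbounded. Hence so are the values $w(X-a)$, and $W$ is an evaluation domain.

Conversely, suppose that the pair forces evaluation. It is finite by Proposition \ref{negative} i). Let $E/\kappa$ have invariants $(H,\ell)$, and assume first that $E$ is transcendental. Take $L/K$ finite and separable with invariants $(\Delta,\ell)$, and let $\kappa'$ be the residue field of $(L,v_H)$. By Lemma \ref{dichotomy}, either $\kappa'(Y)$ carries a valuation immediate over $\kappa'$, or $\kappa'$ has a finite immediate almost maximal extension $\kappa''$. In the second case $E$ embeds in a finite extension of $\widehat{\kappa''}$, by Lemma \ref{finite}. Then $\widehat{\kappa''}$ is transcendental over $\kappa'$, so the first case holds as well. Compose the Gaussian extension of $v_H$ to $L(X)$ with this valuation of its residue field $\kappa'(Y)$. The result has invariants $(\Delta,\ell)$, and it is not given by evaluation because $w_H(X-a)\leq0$ for all $a\in\aK$. This contradicts Lemma \ref{base}.

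Assume next that $E$ is algebraic and $\Omega_{E/\kappa}$ is infinite-dimensional. Shrinking $E$, we may assume that it is countably generated. We embed it, as a valued field, in the residue field of $(\aK,v_H)$, replacing $\ell$ by a conjugate if necessary. Let $\tau>0$ generate $\Delta$ modulo $H$, and let $\pi\in K$ be a uniformizer for $v_H$. Write $e\tau=v(\pi)+h$ with $h\in H$, and choose $\overline u\in E$ of value $h$. Let $u\in\aK$ have residue $\overline u$ and be a root of a separable monic lift of its minimal polynomial over $\kappa$. Set $L=K(u)$ if $e=1$. If $e>1$, set $L=K(u,t)$, where $t$ is a root of the separable Eisenstein polynomial $T^e+\pi^2T-\pi u$; then $v(t)=\tau$.

In both cases $v(L^*)+H=\Delta$, and $(L,v_H)$ has residue field $\kappa(\overline u)\subseteq E$. By Proposition \ref{dvr}, $v_H$ has an extension from $L$ to $L(X)$, with ramification index one and residue field $E$, which is not given by evaluation. Its composite with the valuation of $E$ has invariants $(\Delta,\ell)$ and is not given by evaluation either. This again contradicts Lemma \ref{base}.
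\end{proof}

We finally make condition iii) explicit. Together with Theorem \ref{main}, the next result covers all valuation domains of finite rank.

\begin{Prop}\label{explicit}
In Theorem \ref{anyrank} iii), suppose that $H\neq0$ has countable cofinality, and let $\kappa^h$ be the henselization of $\kappa=\kappa_H$. The pair forces evaluation if and only if it is finite and $\kappa^h$ has a finite extension $F$ satisfying one of the following:
\begin{itemize}
\item[i)] $F$ is maximal;
\item[ii)] $F$ has characteristic $p>0$, $[F:F^p]$ is finite, and $\widehat F$ is maximal and algebraic over $F$.
\end{itemize}
\end{Prop}
\begin{proof}
Suppose that the pair is finite and $F$ exists, and let $E/\kappa$ have invariants $(H,\ell)$. By Lemma \ref{finite}, the subfield $E\kappa^h$ of the henselization of $E$ embeds in a finite extension of $\widehat F$. So $E$ is algebraic over $\kappa$. In case i), $\Omega_{E/\kappa}\otimes E\kappa^h=\Omega_{E\kappa^h/\kappa^h}$ is finite-dimensional. In case ii), $[E:E^p]\leq[\kappa:\kappa^p]=[F:F^p]$ is finite, and hence so is $\dim\Omega_{E/\kappa}$.

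Conversely, suppose that the pair forces evaluation. It is finite, as we saw above. By Theorem \ref{anyrank} iii) and Lemma \ref{dichotomy}, $\kappa^h$ has a finite extension $F$ with invariants $(H,\ell)$ such that $M=\widehat F$ is maximal. Moreover, every field between $F$ and $M$ is algebraic over $F$, with a finite-dimensional module of differentials. By Krasner's Lemma, $M/F$ is purely inseparable, so we may assume that the characteristic is $p>0$. The field $F_n=\{z\in M\mid z^{p^n}\in F\}$ is generated over $F$ by a finite relative $p$-basis, so it is finite over $F$, and $M=\bigcup F_n$. If $M$ is perfect, then $F^{1/p}=F_1$, and ii) holds. We assume that $M$ is imperfect and show that $M/F$ is finite, so that i) holds for $M$.

Since $M^p$ is closed and $F$ is dense, there is $u\in F\setminus M^p$ of positive value. We claim that $M^p\subseteq F_N+uM^p$ for some $N$. If not, we can choose recursively integers $N_n\geq2n$ and elements $m_n\in M$ with
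$$m_n^p\notin F_{N_n}+uM^p,\qquad m_n\in F_{N_{n+1}-1}.$$
Multiplying by elements of $F^*$ and using the countable cofinality, we may assume $m_n\to0$. The series $y_n=m_n^p+um_{n+1}^{p^2}+u^{1+p}m_{n+2}^{p^3}+\cdots$ converge, and $y_n=m_n^p+uy_{n+1}^p$. Let $l_n$ be the least integer with $y_n\in F_{l_n}$. The choice of $m_n$ gives $l_n>N_n$, while the recursion gives $l_{n+1}\leq\max\{l_n+1,N_{n+1}\}$. Hence $l_{n+1}\leq l_n+1$ for all $n$, which contradicts $l_n>2n$.

By the claim, $G=F_N+M^p$ is stable under multiplication by $u^{-1}$. So it is a vector space over $F_{N+1}^p(u)$, which has degree $p$ over $F_{N+1}^p=F_N\cap M^p$. For $n\geq N$, the dimension of
$$(G\cap F_n)/F_N\cong F_{n+1}^p/F_{N+1}^p$$
over $F_{N+1}^p$ is therefore divisible by $p$. This dimension is $[F_{n+1}:F_{N+1}]-1$, and $[F_{n+1}:F_{N+1}]$ is a power of $p$. So $F_{n+1}=F_{N+1}$ for all $n\geq N$, and $M=F_{N+1}$.
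\end{proof}

\end{document}
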